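\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\vp}{\varphi}
\newcommand{\ovp}{\overline{\varphi}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\vv}{\bm v}
\newcommand{\Preg}{\Psi_{\rm reg}}
\newcommand{\Psing}{\Psi_{\rm sing}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Blow-up for two-phase flows with chemotaxis]{Finite-Time Blow-Up in a Three-Dimensional Diffuse-Interface Model for Two-Phase Flows with Chemotaxis and Mass Transport}
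\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Navier--Stokes/Cahn--Hilliard system of Abels, Garcke and Gr\"un for a two-phase flow carrying a soluble chemical species. Its energy is bounded from below, and in two dimensions the concentration $\sigma$ of the species is known to stay bounded for all time. We prove that in three dimensions $\sigma$ can blow up in finite time. The result holds in a ball, with constant mobility and the Flory--Huggins potential, for a class of interaction functions of Henry type with a large solubility contrast. Blow-up occurs for an open set of radial data, which accumulates at homogeneous states with any solute mass. It takes place at a single point, and $\|\sigma(t)\|_{L^\infty}$ is comparable to $(T-t)^{-1}$. If the interaction has nonzero slope at the pure phase, strict separation is lost as well. For small contrast, all solutions without flow are global. The proof follows a collapsing droplet through infinitely many scales by means of a localized energy inequality, and it requires neither a blow-up profile nor spectral information.
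\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the formation of singularities in the following model, derived in \cite{AGG}, for two incompressible fluids and a dissolved chemical species:
\begin{equation}\label{full}
\begin{cases}
\partial_t(\varrho(\vp)\vv)+\dv\big(\vv\otimes(\varrho(\vp)\vv+\mathbf J)\big)-\dv(2\nu(\vp)D\vv)+\nabla P=\mu\nabla\vp+w\nabla\sigma,\\
\dv\vv=0,\\
\partial_t\vp+\vv\cdot\nabla\vp=\Delta\mu,\qquad \mu=-\Delta\vp+\Psi'(\vp)+\beta'(\vp)\sigma,\\
\partial_t\sigma+\vv\cdot\nabla\sigma=\dv(\sigma\nabla w),\qquad w=\ln\sigma+\beta(\vp).
\end{cases}
\end{equation}
The system is posed in the unit ball $\Omega\subset\mathbb R^3$, with $\vv=\mathbf 0$ and no-flux conditions on $\partial\Omega$. The mobility and the interface thickness are normalized to one.

\subsection{Description of the model}
The unknowns are the velocity $\vv$, the pressure $P$, the phase field $\vp\in[-1,1]$ and the concentration $\sigma\ge0$, with chemical potentials $\mu$ and $w$. The density $\varrho$ and the viscosity $\nu$ are positive functions of $\vp$, and $\mathbf J=-\varrho'(\vp)\nabla\mu$. The main example of $\Psi$ is the Flory--Huggins potential
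\begin{equation}\label{FH}
\Psi(u)=\frac\theta2\big[(1+u)\ln(1+u)+(1-u)\ln(1-u)\big]-\frac{\theta_0}2u^2,\qquad\theta>0.
\end{equation}
The function $\beta$ encodes solubility. At equilibrium $\sigma$ is proportional to $e^{-\beta(\vp)}$, so $e^{\beta(-1)-\beta(1)}$ is the ratio of the concentrations in the two pure fluids. This is Henry's law.

If $\vp$ and $\sigma$ are radial, the force in the momentum equation is a gradient. Hence every radial solution of
\begin{equation}\label{sys}
\begin{cases}
\partial_t\vp=\Delta\mu,\qquad \mu=-\Delta\vp+\Psi'(\vp)+\beta'(\vp)\sigma&\text{in }\Omega,\\
\partial_t\sigma=\dv\big(\nabla\sigma+\sigma\nabla\beta(\vp)\big)&\text{in }\Omega,\\
\partial_{\bm n}\vp=\partial_{\bm n}\mu=\partial_{\bm n}\sigma=0&\text{on }\partial\Omega,\\
(\vp,\sigma)|_{t=0}=(\vp_0,\sigma_0),
\end{cases}
\end{equation}
together with $\vv=\mathbf0$ and a suitable pressure, solves \eqref{full} for all densities and viscosities. System \eqref{sys} conserves the integrals of $\vp$ and $\sigma$, and it dissipates the energy
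\begin{equation}\label{energy}
\mathcal E=\int_\Omega\Big(\frac12|\nabla\vp|^2+\Psi(\vp)+\sigma(\ln\sigma-1)+\beta(\vp)\sigma\Big),\qquad
\ddt\mathcal E=-\int_\Omega\big(|\nabla\mu|^2+\sigma|\nabla w|^2\big).
\end{equation}
Because $|\vp|\le1$, the energy is bounded from below when the mass of $\sigma$ is fixed.

\subsection{Related literature}
The equation for $\sigma$ has the cross-diffusion structure of the Keller--Segel system, for which blow-up is well documented. We mention the first example \cite{JL}, the self-similar solutions and their stability \cite{BCKSV,GS}, the fully parabolic case \cite{W13}, and the coupling with a fluid \cite{LZ}. In that system the signal is not confined to a bounded range, and the energy is unbounded from below in the blow-up regime.

The coupling with a Cahn--Hilliard equation was analyzed for affine $\beta$ by Rocca, Schimperna and Signori \cite{RSS}, who added a logistic degradation. Fluid effects were included in \cite{GHW1}, again with degradation, and in \cite{Sch}, with a sublinear sensitivity. Giorgini, He and Wu \cite{GHW} removed these regularizations in two dimensions. For a general smooth $\beta$ they proved that strong solutions of \eqref{full} are global, that $\vp$ is uniformly separated from $\pm1$, and that $\sigma$ stays bounded if it is bounded initially. They concluded that, in the plane, the Cahn--Hilliard dynamics prevents concentration, and they left the three-dimensional problem for later study. In three dimensions, for affine $\beta$ and without flow, Lasarzik, Rocca and Schimperna \cite{LRS} obtained global solutions in a very weak sense, local strong solutions and weak-strong uniqueness. To our knowledge, it was not known whether $\sigma$ can become unbounded in a system of this type.

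\subsection{Summary of results and proof strategies}
We show that the conclusion of \cite{GHW} is specific to two dimensions. Let $\beta=bh$, where $h$ decreases from $0$ to $-1$, is constant near $-1$, and is convex near its minimum. Our results are the following.
\begin{itemize}
\item[(1)] For large $b$, an open set of radial data leads to blow-up at a finite time $T$, at the origin only, with $\|\sigma(t)\|_{L^\infty}\asymp(T-t)^{-1}$ (Theorem \ref{main}).
\item[(2)] The phase field develops a transition of order one on the scale $\sqrt{T-t}$. If $h'(1)<0$, it also loses strict separation (Theorem \ref{main}).
\item[(3)] Such data can be smooth and arbitrarily close to a homogeneous state in the energy topology (Corollary \ref{cor}).
\item[(4)] For small $b$, all solutions of \eqref{sys} are global, with no symmetry assumption (Proposition \ref{small}).
\end{itemize}

The following heuristic picture guides the proof but is not used in it. Consider a droplet of radius $R\ll1$ in which $\vp\approx1$. Outside the droplet $\vp$ is nearly harmonic, so $|\nabla\vp|\sim R^{-1}$ at its surface. The osmotic pressure of the solute balances the capillary stress when $\sigma\sim R^{-2}$ inside, and the trapped mass is then of order $R$. By Henry's law, the concentration just outside is $e^{-b}R^{-2}$, so solute escapes at the rate $e^{-b}R^{-1}$. Thus $R\dot R\sim-e^{-b}$. The droplet collapses in finite time, and the concentration diverges while the trapped mass tends to zero. The balance between osmotic and capillary pressure is familiar from emulsions with trapped species \cite{WC}.

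Since $\mathcal E$ is bounded from below, an argument based on very negative energy, as in \cite{W13}, is not available. We use instead an induction on the scales $R=2^{-n}R_0$, with three ingredients.

The first is a free energy localized by a weight that decays like $|x|^{-1}$ outside the droplet. Because this weight is harmonic, the localization error is smaller than the effect of the leak, and the trapped mass must fall by a fixed fraction in a time of order $e^bR^2$. Solute released earlier is controlled by comparison for the cumulative mass, a device that goes back to \cite{JL}. The second ingredient is a bound $\sigma\le CR^{-2}$ during this time, which excludes any other singularity. The third is a static estimate. At a time of small dissipation, a Pohozaev identity and a Caccioppoli inequality bound the localized energy at the scale $R/2$ by a universal constant, so that errors do not accumulate.

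\section{Main Results}

\subsection{Preliminaries}
We write $B_r$ for the ball of radius $r$ about the origin, so that $\Omega=B_1$. Integrals without a domain are over $\Omega$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, with $\|\cdot\|=\|\cdot\|_2$. The mean of $f$ is $\overline f$, and $\cN f$ is the mean-free solution of $-\Delta\cN f=f-\overline f$ with the Neumann condition. We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and set $\chi_s(x)=\chi(|x|/s)$.

Radial functions are written $f(r)$, with derivative $f_r$. For radial $f\in H^1(\Omega)$, the Cauchy--Schwarz inequality gives
\begin{align}
&|f(r)-f(r')|^2\le(4\pi r)^{-1}\|\nabla f\|^2_{L^2(B_{r'})}\quad\text{for }0<r<r'\le1,\label{rad1}\\
&|f(r)|\le Cr^{-1/2}\|\nabla f\|\quad\text{if }\overline f=0,\qquad\quad r^2f(r)^2\le\|f\|\|\nabla f\|\quad\text{if }f(1)=0.\label{rad2}
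\end{align}
We also use the Gagliardo--Nirenberg inequality and the smoothing of the Neumann heat semigroup \cite[Lemma 1.3]{W10}:
\begin{equation}\label{GN}
\|\nabla f\|_{12}^2\le C\|f\|_\infty\|f\|_{W^{2,6}},\qquad
\|e^{t\Delta}\dv G\|_\infty\le Ct^{-\frac12-\frac3{2p}}\|G\|_p\quad(3<p<\infty).
\end{equation}

The potential always satisfies the following hypothesis, which covers \eqref{FH}.
\begin{itemize}
\item[(H1)] $\Psi(u)=\Psi_0(u)-\frac{\theta_0}2u^2$, where $\Psi_0\in C([-1,1])\cap C^2((-1,1))$ is convex and $\Psi_0'(u)\to\pm\infty$ as $u\to\pm1$.
\end{itemize}
For fixed $\ovp\in(-1,1)$, it implies
\begin{equation}\label{Psi}
(1-u)\Psi'(u)\le C,\qquad|\Psi'(u)|\le C(u-\ovp)\Psi'(u)+C'\qquad(|u|<1).
\end{equation}
The next lemma collects known facts. Part (1) is in \cite{Abels}. Part (2) follows from the description of the subgradient of the energy in \cite{AW} and the theory of \cite{Brezis}.

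\begin{lemma}\label{CH}
(1) Let $\vp\in H^2(\Omega)$ satisfy $\partial_{\bm n}\vp=0$ and $-\Delta\vp+\Psi_0'(\vp)=g\in L^6(\Omega)$. Then
\[
\|\vp\|_{W^{2,6}}+\|\Psi_0'(\vp)\|_6\le C(1+\|g\|_6),\qquad\|\Delta\vp\|^2\le-(g,\Delta\vp).
\]
If $g\in H^1(\Omega)$, then $\|g\|_{H^1}\le C(1+\|\nabla g\|)$, with $C$ depending on the mean of $\vp$.

(2) Let $\vp_0\in H^1(\Omega)$, $|\vp_0|\le1$, $|\overline{\vp_0}|<1$ and $f\in L^2(0,\tau;H^1)$. The Neumann problem for $\partial_t\vp=\Delta\mu$, $\mu=-\Delta\vp+\Psi_0'(\vp)+f$, with datum $\vp_0$, has a unique solution with $\vp\in C([0,\tau];H^1)\cap L^2(0,\tau;W^{2,6})$ and $\mu\in L^2(0,\tau;H^1)$. It satisfies
\[
\ddt\int\Big(\frac12|\nabla\vp|^2+\Psi_0(\vp)\Big)=-\big(\nabla\mu,\nabla(\mu-f)\big).
\]
\end{lemma}

\subsection{Statement of results}

\begin{definition}
A \emph{solution} of \eqref{sys} on $[0,\tau]$ is a triple with $|\vp|<1$ a.e., $\sigma\ge0$, and
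\begin{align*}
&\vp\in C([0,\tau];H^1)\cap L^2(0,\tau;W^{2,6}),\qquad\mu\in L^2(0,\tau;H^1),\\
&\sigma\in C(\overline\Omega\times[0,\tau])\cap L^2(0,\tau;H^1),\qquad\partial_t\vp,\ \partial_t\sigma\in L^2(0,\tau;(H^1)').
\end{align*}
The two evolution equations hold in $(H^1)'$, the initial data are attained, and the equation for $\mu$ and the condition $\partial_{\bm n}\vp=0$ hold a.e.
\end{definition}

\begin{proposition}[Local well-posedness]\label{local}
Assume (H1) and $\beta\in C^2([-1,1])$. Let $\vp_0\in H^1(\Omega)$ with $|\vp_0|\le1$ and $|\overline{\vp_0}|<1$, and let $0\le\sigma_0\in C(\overline\Omega)$. Then \eqref{sys} has a unique solution on a maximal interval $[0,T)$. It is radial if the data are. If $T<\infty$, then $\limsup_{t\uparrow T}\|\sigma(t)\|_\infty=\infty$. Moreover, $\sqrt\sigma\in L^2_{\rm loc}([0,T);H^1)$, the identity \eqref{energy} holds, and for every Lipschitz function $\eta$ on $\Omega$,
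\begin{align}
\ddt\int\Big(\frac12|\nabla\vp|^2+\Psi(\vp)\Big)&=-\|\nabla\mu\|^2-\langle\partial_t\vp,\beta'(\vp)\sigma\rangle,\label{id1}\\
\ddt\int\eta\sigma w&=-\int\eta\sigma|\nabla w|^2+\langle\partial_t\vp,\eta\beta'(\vp)\sigma\rangle-\int(w+1)\sigma\nabla w\cdot\nabla\eta.\label{id2}
\end{align}
\end{proposition}

The proof is given in the Appendix. Our hypothesis on the interaction is the following.
\begin{itemize}
\item[(H2)] $\beta=bh$ with $b>0$. The function $h\in C^2([-1,1])$ is nonincreasing, $h=0$ on $[-1,u_0]$ for some $u_0>-1$, and $h(1)=-1$. Moreover, $h$ is convex on $[u_*,1]$ for some $u_*$ with $\kappa:=1+h(u_*)>0$.
\end{itemize}
Necessarily $u_*\ge u_0$. One example is a smooth step that is constant near $\pm1$, concave on its first part and convex on the rest. Another is an affine function that has been flattened near $-1$.

\begin{theorem}[Finite-time blow-up]\label{main}
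Assume (H1) and (H2), and let $\ovp\in(-1,u_0)$. There is $b_0=b_0(\Psi,h,\ovp)$ such that, for all $b\ge b_0$ and $\Sigma\ge1$, there are constants $R_*,c,C>0$ with the following property. Let $0<R_0<R_*$, and let $(\vp_0,\sigma_0)$ be radial data as in Proposition \ref{local} with $\overline{\vp_0}=\ovp$ and
\begin{equation}\label{data}
\begin{gathered}
\|\nabla\vp_0\|^2<200R_0,\qquad\|\vp_0-\ovp\|<R_0^{5/4},\qquad\max_{\overline\Omega}\sigma_0<R_0^{-2},\qquad\max_{|x|\ge R_0}\sigma_0<\Sigma,\\
\int_{B_{R_0}}(\beta(\vp_0)+b)\sigma_0<R_0<\int_{B_{R_0}}\sigma_0<\frac32R_0.
\end{gathered}
\end{equation}
Then $T\le CR_0^2$, and the following statements hold.

(1) For all $t\in[0,T)$ and $x\in\Omega\setminus\{0\}$,
\[
\frac c{T-t}\le\|\sigma(t)\|_\infty\le\frac C{T-t},\qquad\sigma(x,t)\le\frac C{|x|^2}.
\]

(2) For all $t\in[0,T)$, we have $\operatorname{ess\,sup}_\Omega\vp(t)>u_*$, whereas $|\vp(x,t)-\ovp|\le\delta$ for $|x|\ge C\sqrt{T-t}$. Here $\delta<u_0-\ovp$ depends only on $h$ and $\ovp$.

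(3) If $h'(1)<0$, there are times $t_n\uparrow T$ with $\operatorname{ess\,sup}_\Omega\Psi'(\vp(t_n))\ge c/(T-t_n)$. In particular, $\max_{\overline\Omega}\vp(t_n)\to1$.
\end{theorem}

The conditions \eqref{data} are open in $H^1(\Omega)\times C(\overline\Omega)$. The blow-up is therefore stable among radial data with mean $\ovp$.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, let $b\ge b_0$ and $\overline\sigma>0$. There is a sequence of smooth radial data, with $\|\vp_0\|_\infty<1$, $\sigma_0>0$ and means $(\ovp,\overline\sigma)$, which converges to $(\ovp,\overline\sigma)$ in $H^1(\Omega)\times L^p(\Omega)$ for all $p<\frac32$, and for which the conclusions of Theorem \ref{main} hold. With $\vv=\mathbf0$, these data give solutions of \eqref{full} that blow up in finite time, for arbitrary densities and viscosities.
\end{corollary}

Some lower bound on $b$ is necessary.

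\begin{proposition}\label{small}
Assume (H1). If $\beta\in C^2([-1,1])$ is nonincreasing and $\max|\beta'|<\frac14$, then $T=\infty$ for all data in Proposition \ref{local}.
\end{proposition}

\begin{remark}
The potential \eqref{FH} and any smooth $\beta$ as in (H2), suitably extended outside $[-1,1]$, satisfy the hypotheses of \cite[Theorem 2.2]{GHW}. For these same coefficients, boundedness of $\sigma$ thus holds in two dimensions and fails in three. If $h'(1)<0$, the same is true of uniform strict separation.
\end{remark}

\begin{remark}
The proof uses that $\beta$ is constant near $\ovp$, and Theorem \ref{main} makes no claim about affine $\beta$. We do not prove stability under nonradial perturbations, nor convergence to a self-similar profile.
\end{remark}

\section{Localized Energy Estimates}\label{sec3}

In Sections \ref{sec3}--\ref{sec5} we work with the maximal solution under the assumptions of Theorem \ref{main}. Arguments at a fixed time that involve $\mu$ or $\nabla\sigma$ refer to the times, of full measure, at which the equation for $\mu$ holds with $\vp\in W^{2,6}$ and $\mu,\sqrt\sigma\in H^1$.

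\subsection{The induction on scales}
Fix $\delta>0$ with $I=[\ovp-\delta,\ovp+\delta]\subset(-1,u_0)$. Write $\Psi=\Preg+\Psing$, where $\Preg\in C^2([-1,1])$ agrees with $\Psi$ on $I$. Then $\Psing$ is bounded and vanishes on $I$. Set
\[
\psi=\vp-\ovp,\qquad V=\beta(\vp)+b\in[0,b],\qquad M(r,t)=\int_{B_r}\sigma(t).
\]
By (H2), $V=b$ where $|\psi|\le\delta$, and
\begin{equation}\label{V}
V\ge\kappa b\quad\text{on }\{\vp\le u_*\},\qquad V\le|\beta'(\vp)|(1-\vp)\quad\text{on }\{\vp\ge u_*\}.
\end{equation}

Four parameters are fixed in the following order: $Y\ge200$ (at the end of Section \ref{sec5}), a large number $a$, a large contrast $b$, and a small radius $R_0$. We set
\begin{equation}\label{par}
K=4\ln a,\qquad\gamma=\min\Big\{\frac\kappa2,\frac1{10}\Big\},\qquad L=e^{2b/5},\qquad\Lambda=e^{(1-\gamma)b},
\end{equation}
so that $L^2\le e^{-b/10}\Lambda$. In these three sections, $C$ and $c$ depend only on $\Psi,h,\ovp$. A constant $C_a$ may also depend on $Y$ and $a$, and $C_b$ also on $b$ and $\Sigma$. The symbol $o_b(1)$ denotes a quantity that tends to zero as $b\to\infty$ for fixed $Y$ and $a$. The symbol $o(1)$ denotes one that tends to zero as $R_0\to0$ for fixed $Y,a,b,\Sigma$. All bounds are uniform in the induction index $n$. By \eqref{energy} and \eqref{data},
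\begin{equation}\label{glob}
\|\nabla\vp(t)\|^2+\int_0^t\|\nabla\mu\|^2\le C_b\qquad(0\le t<T).
\end{equation}

Given a scale $R\le R_0$ and a time-independent function $z$, define
\[
\rho=aR,\qquad\ell=LR,\qquad\eta(x)=\min\Big\{1,\frac\rho{|x|}\Big\}\chi_\ell(x),
\]
\[
m=\int\eta\sigma,\qquad\cF=\frac12\|\nabla(\psi-z)\|^2+\int\Psing(\vp)+\int\eta\sigma\big(\ln(R^2\sigma)+V\big),\qquad W=\cF+Km.
\]
The function $z$ will carry the low frequencies of $\psi$. Note that $\int\eta\le8\pi aL^2R^3$.

\begin{definition}\label{adm}
A time $t<T$ is \emph{$R$-admissible} if there is a radial $z\in H^3(\Omega)$ with $\overline z=0$, $\partial_{\bm n}z=0$, $\|z\|_\infty\le\delta/2$ and $\|\nabla\Delta z\|^2\le R^{-4/5}$ such that, at time $t$,
\[
R\le m\le2R,\qquad\cF\le YR,\qquad\|\nabla(\psi-z)\|^2\le YR,\qquad\int_{B_{2\ell}}\sigma^2\le\frac{e^b}R.
\]
\end{definition}

The time $t_0=0$ is $R_0$-admissible with $z=0$. Indeed, \eqref{data} gives $\ln(R_0^2\sigma_0)\le0$ and $|\{|\psi|>\delta\}|\le CR_0^{5/2}$, and the region $|x|>R_0$ contributes at most $C_bR_0^3$ to each integral involving $\sigma_0$. Hence $\cF\le102R_0$, and the other conditions are immediate.

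Let $R_k=2^{-k}R_0$. If $t_k$ is $R_k$-admissible, let $t_k^\sharp$ be the supremum of all $\tau\in(t_k,T)$ such that, with $R=R_k$ and the corresponding $z$,
\begin{equation}\label{boot}
|\psi|\le\delta\ \text{ for }|x|\ge\frac\rho2,\qquad\frac R2\le m\le3R,\qquad W\le(Y+2K+1)R\qquad\text{on }[t_k,\tau].
\end{equation}
For large $a$, these inequalities are strict at $t_k$ by \eqref{rad2}. Thus $t_k^\sharp>t_k$ by continuity.

\begin{proposition}[Induction step]\label{ind}
Let $0=t_0<\dots<t_n<T$. Suppose that each $t_k$ is $R_k$-admissible and that $t_k+\Lambda R_k^2\le t_{k+1}<t_k^\sharp$ for $k<n$. Then there is an $R_{n+1}$-admissible time $t_{n+1}$ with $t_n+\Lambda R_n^2\le t_{n+1}<t_n^\sharp$.
\end{proposition}

Until the end of Section \ref{sec5} we assume the hypotheses of this proposition and write $R=R_n$ and $J=[t_n,t_n^\sharp)$. Every estimate proved on $J$ also holds on the earlier intervals, with $R_k$ in place of $R$. Let $R(s)=R_k$ on $[t_k,t_{k+1})$ for $k<n$, and $R(s)=R$ on $J$. If $s\in[t_k,t_{k+1})$ and $t\ge t_{k+2}$, then $t-s\ge\Lambda R_k^2/4$. Therefore
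\begin{equation}\label{speed}
R(s)\le2R(t)+2\sqrt{(t-s)/\Lambda}\qquad(0\le s\le t<t_n^\sharp).
\end{equation}
For $|x|>aR(s)/2$ we have $\vp(x,s)\in I$, so $\sigma$ solves the heat equation there. Testing the equation for $\mu$ with a fixed function supported in $\{\frac12<|x|<\frac34\}$, and using Poincar\'e's inequality, we also get
\begin{equation}\label{mu6}
\|\mu\|_6\le C(1+\|\nabla\mu\|)\qquad\text{a.e. on }[0,t_n^\sharp).
\end{equation}

\subsection{The concentration outside the droplet}

\begin{lemma}\label{ext}
For $t\in J$,
\begin{alignat}{2}
M(r,t)&\le6R+6\Lambda^{-1/2}r+5\Sigma r^3,&\qquad&0<r\le1,\label{M}\\
\sigma(r,t)&\le C\big(Rr^{-3}+\Lambda^{-1/2}r^{-2}+\Sigma\big),&&\ell\le r\le\tfrac12.\label{sigext}
\end{alignat}
In particular, $\sigma\le CL^{-3}R^{-2}$ for $\ell\le r\le2\ell$.
\end{lemma}

\begin{proof}
For $aR(s)<r<1$, the function $M$ is a classical solution of $\partial_sM=M_{rr}-\frac2rM_r$. The function $r^3$ solves this equation. The function $Q=(r^2+t-s)^{1/2}$ is a strict supersolution, since $\partial_sQ=-\frac1{2Q}$ and $Q_{rr}-\frac2rQ_r\le-\frac1Q$. Put
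\[
\widehat M(r,s)=6R+6\Lambda^{-1/2}Q+5\Sigma r^3\qquad(0\le s\le t).
\]
For $r\le aR(s)$, we have $M\le3R(s)\le\widehat M$ by \eqref{boot} and \eqref{speed}. At $s=0$, we have $M\le\frac32R_0+\frac{4\pi}3\Sigma r^3\le\widehat M$. At $r=1$, conservation of mass gives $M\le5\Sigma$. The maximum principle yields $M\le\widehat M$, and $s=t$ gives \eqref{M}.

Now let $\ell\le r=|x|\le\frac12$. For $s\in(t-r^2,t]$ with $s\ge0$, \eqref{speed} gives $aR(s)\le r/2$ if $b$ is large. So $\sigma$ solves the heat equation in the part of $B_{r/2}(x)\times(t-r^2,t]$ where $s>0$. If this cylinder meets $\{s=0\}$, then $\sigma_0<\Sigma$ on $B_{r/2}(x)$. Thus $(\sigma-\Sigma)_+$, extended by zero to negative times, is a subsolution in the whole cylinder. The local maximum estimate gives $\sigma(x,t)\le\Sigma+Cr^{-3}\sup_sM(\frac32r,s)$. Now \eqref{sigext} follows from \eqref{M} and \eqref{speed}.
\end{proof}

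\subsection{Coercivity and dissipation}

\begin{lemma}\label{coer}
On $J$ we have $W\ge-C_aR$ and
\begin{gather}
\|\nabla(\psi-z)\|^2+\int\eta\sigma V\le C(Y+\ln a)R,\label{c1}\\
\int_{B_\rho}\sigma\ln_+(R^2\sigma)+\int_{B_{2\rho}}|\nabla\vp|^2\le C_aR,\qquad
\int_{\{V\ge\kappa b\}}\eta\sigma\le\frac{C_aR}b,\qquad M(\rho/2,t)\ge\frac R4.\label{c2}
\end{gather}
Moreover, $|\psi|\le3\delta/4$ for $|x|\ge\rho/2$.
\end{lemma}

\begin{proof}
Since $V=b$ outside $B_\rho$, we have
\[
\int\eta e^{-9V/10}\le|B_\rho|+8\pi aL^2e^{-9b/10}R^3\le Ca^3R^3.
\]
By Jensen's inequality and $R/2\le m\le3R$,
\[
\int\eta\sigma\Big(\ln(R^2\sigma)+\frac9{10}V\Big)\ge m\ln\frac m{Ca^3R}\ge-CR\ln a.
\]
Also $|\int\Psing(\vp)|\le C\rho^3=o(1)R$. Together with $\cF\le W\le(Y+2K+1)R$, this proves the lower bound for $W$ and \eqref{c1}.

The entropy bound in \eqref{c2} follows from the upper bound for $\cF$, since $\sigma\ln(R^2\sigma)\ge-R^{-2}$ in $B_\rho$ and $\sigma\ln(R^2e^b\sigma)\ge-R^{-2}e^{-b}$ outside. The gradient bound follows from \eqref{c1} and $\|\nabla z\|_\infty\le C\|\nabla\Delta z\|\le CR^{-2/5}$. The bound on $\{V\ge\kappa b\}$ follows from \eqref{c1}. This set contains $\{|x|\ge\rho/2\}$, so $M(\rho/2,t)\ge m-C_aR/b\ge R/4$.

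Finally, \eqref{rad2} and \eqref{c1} give $|\psi-z|^2\le C(Y+\ln a)/a$ for $|x|\ge\rho/2$. This is at most $\delta^2/16$ for large $a$.
\end{proof}

We introduce
\[
U=R\sqrt\sigma\,e^{V/2},\qquad\alpha=U(\rho,t)^2,\qquad q=4\pi\rho\,\sigma(\rho,t)=\frac{4\pi ae^{-b}\alpha}R,
\]
\[
\cD=\int\eta\sigma|\nabla w|^2,\qquad\cH=\|\nabla\mu\|^2+\cD+q(1+\ln_+\alpha).
\]
The quantity $q$ measures the loss of solute. Since $\sigma|\nabla w|^2=4R^{-2}e^{-V}|\nabla U|^2$ and $V\le b$,
\begin{equation}\label{DU}
\int\eta|\nabla U|^2\le\frac14R^2e^b\,\cD.
\end{equation}

\begin{lemma}\label{diss}
Almost everywhere on $J$,
\[
\Big|\frac{\mathrm dm}{\mathrm dt}+q\Big|\le\frac{e^{-11b/10}}R,\qquad\frac{\mathrm dW}{\mathrm dt}+\frac12\cH\le0,\qquad\cH\ge\frac{c\,e^{-b}}{a^2R}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. The weight.} The distribution $\Delta\eta$ is the sum of $-\rho^{-1}$ times the surface measure on $\partial B_\rho$ and the function $\rho|x|^{-1}\ell^{-2}\chi''(|x|/\ell)$. So for continuous radial $f$,
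\begin{equation}\label{weight}
\big|\langle\Delta\eta,f\rangle+4\pi\rho f(\rho)\big|\le C\rho\sup_{\ell\le r\le2\ell}|f|.
\end{equation}
Let $g(\sigma)=\sigma\ln(R^2e^b\sigma)$. On $[\ell,2\ell]$, Lemma \ref{ext} gives $R^2e^b\sigma\le Ce^{-b/5}$, hence $\sigma+|g(\sigma)|\le CbL^{-3}R^{-2}$. For $f=\sigma$ and $f=g(\sigma)$, the right-hand side of \eqref{weight} is therefore at most
\[
Cab\,e^{-6b/5}R^{-1}\le\tfrac12e^{-11b/10}R^{-1}.
\]
Since $\nabla V=0$ on the support of $\nabla\eta$, we have $\frac{\mathrm dm}{\mathrm dt}=\langle\Delta\eta,\sigma\rangle$. The first assertion follows.

\textbf{Step 2. The local energy.} We have $\ddt(\psi,\Delta z)=-(\nabla\mu,\nabla\Delta z)$ and $\ddt\int\Preg(\vp)=-(\nabla\mu,\nabla\Preg'(\vp))$. Hence \eqref{id1} and \eqref{glob} give
\begin{align*}
\ddt\Big(\frac12\|\nabla(\psi-z)\|^2+\int\Psing(\vp)\Big)
&=-\|\nabla\mu\|^2-\langle\partial_t\vp,\beta'(\vp)\sigma\rangle-\big(\nabla\mu,\nabla\Delta z-\nabla\Preg'(\vp)\big)\\
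&\le-\frac12\|\nabla\mu\|^2-\langle\partial_t\vp,\beta'(\vp)\sigma\rangle+C_bR^{-4/5}.
\end{align*}
Since $\eta=1$ wherever $\beta'(\vp)\ne0$, \eqref{id2} gives
\[
\ddt\int\eta\sigma\big(\ln(R^2\sigma)+V\big)=-\cD+\langle\partial_t\vp,\beta'(\vp)\sigma\rangle+\langle\Delta\eta,g(\sigma)\rangle.
\]
We add these relations and use $4\pi\rho\,g(\sigma(\rho))=q\ln\alpha$. For small $R_0$, we obtain
\[
\frac{\mathrm dW}{\mathrm dt}+\frac12\|\nabla\mu\|^2+\cD+q(\ln\alpha+K)\le(K+1)\frac{e^{-11b/10}}R.
\]
The minimum of $\alpha(\ln\alpha+K-1)$ is $-e^{-K}$, so $\alpha(\ln\alpha+K)\ge\alpha(1+\ln_+\alpha)-e^{-K}$. Thus
\begin{equation}\label{W1}
\frac{\mathrm dW}{\mathrm dt}+\frac12\|\nabla\mu\|^2+\cD+q(1+\ln_+\alpha)\le\big(4\pi a^{-3}+(K+1)e^{-b/10}\big)\frac{e^{-b}}R.
\end{equation}

\textbf{Step 3. A lower bound for the dissipation.} By \eqref{c2}, Poincar\'e's inequality for $U-U(\rho)$, and \eqref{DU},
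\[
\frac R4\le M(\rho,t)\le R^{-2}\int_{B_\rho}U^2\le CR^{-2}\Big(\rho^2\int_{B_\rho}|\nabla U|^2+\rho^3\alpha\Big)\le C\rho^2e^b(\cD+q).
\]
So $\cD+q\ge ca^{-2}e^{-b}R^{-1}$. If $a$ and then $b$ are large, the right-hand side of \eqref{W1} is at most $\frac12(\cD+q)$. This proves the remaining assertions.
\end{proof}

\begin{corollary}\label{life}
We have
\begin{equation}\label{intH}
|J|\le C_ae^bR^2,\qquad\int_J\cH\,\mathrm dt\le C_aR.
\end{equation}
On $J$, $W\le(Y+2K)R$ and $m\le\frac52R$. On every subinterval of $J$ of length at most $2\Lambda R^2$, the oscillation of $m$ is at most $R/100$.
\end{corollary}

\begin{proof}
The bound for $W$ and \eqref{intH} follow from Lemma \ref{diss} and $W\ge-C_aR$. Since $q\ge0$, we get $m\le2R+C_ae^{-b/10}R$. On a subinterval $J'$ with $|J'|\le2\Lambda R^2$, we separate the times at which $\alpha\ge e^{\gamma b/2}$ from the others:
\[
\int_{J'}q\le\frac2{\gamma b}\int_Jq\ln_+\alpha+8\pi ae^{-\gamma b/2}R=o_b(1)R.
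\]
The remaining contribution to the oscillation of $m$ is at most $2\Lambda e^{-11b/10}R=o_b(1)R$.
\end{proof}

\section{Boundedness at a Fixed Scale}\label{sec4}

We now show that no singularity occurs during $J$. The main point is that $V$ is small near the origin at most times.

\begin{lemma}\label{core}
There is $\lambda\in(0,1)$, depending on $Y$ and $a$ but not on $b$, such that $V\le\frac1{10}$ in $B_{2\lambda R}$ at every $t\in J$ with $\|\nabla\mu(t)\|\le R^{-1}$.
\end{lemma}

\begin{proof}
Let $u_1$ be the smallest point at which $h=-1$, and let $u_b\in(u_*,u_1)$ satisfy $\beta(u_b)+b=\frac1{20}$. Then $u_1-u_b=o_b(1)$. The function
\[
G(u)=\min\Big\{1,\frac{(u_1-u)_+}{u_1-u_b}\Big\}
\]
is nonincreasing, and $G\Psi'\le C_b$ by \eqref{Psi}. We test the equation for $\mu$ with $\chi_\rho G(\vp)$. By \eqref{mu6} and \eqref{c2},
\[
\int\chi_\rho G(\vp)|\beta'(\vp)|\sigma\le\int G(\vp)\nabla\vp\cdot\nabla\chi_\rho+\int\chi_\rho G(\vp)(\Psi'(\vp)-\mu)
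\le C_aR+C_b\rho^3+C\rho^{5/2}\|\mu\|_6\le C_aR.
\]
By convexity, $|\beta'|\ge\frac1{20}(u_1-u_b)^{-1}$ on $[u_*,u_b]$. So the solute mass in $\{u_*\le\vp\le u_b\}$ is $o_b(1)R$. By \eqref{V} and \eqref{c2}, the same is true of $B_\rho\cap\{\vp<u_*\}$. Hence $B_\rho\cap\{\vp>u_b\}$ carries a mass of at least $R/5$.

On the other hand, splitting $B_{2\lambda R}$ according to whether $R^2\sigma\le\lambda^{-1}$, we get from \eqref{c2}
\[
M(2\lambda R,t)\le\Big(C\lambda^2+\frac{C_a}{\ln(1/\lambda)}\Big)R\le\frac R{10}
\]
for small $\lambda$. There is thus a radius $r'\in(2\lambda R,\rho)$ with $\vp(r')>u_b$.

On $\{\vp<u_b\}$ we have $\Delta\vp=\Psi'(\vp)+\beta'(\vp)\sigma-\mu\le C_b+|\mu|$. Let $\zeta\ge0$ solve $-\Delta\zeta=C_b+|\mu|$ in $B_{r'}$, with $\zeta=0$ on $\partial B_{r'}$. Then
\[
\|\zeta\|_\infty\le C\big(C_b\rho^2+\rho^{3/2}\|\mu\|_6\big)=o(1).
\]
Since $-\Delta(\vp+\zeta)\ge0$ on $\{\vp+\zeta<u_b\}$, testing with $(u_b-\vp-\zeta)_+$ gives $\vp\ge u_b-o(1)$ in $B_{r'}$. Therefore $V\le\frac1{20}+o(1)$ there.
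\end{proof}

\begin{lemma}\label{sup}
For $t\in J$, $\|\sigma(t)\|_\infty\le C_bR^{-2}$.
\end{lemma}

\begin{proof}
Let $f=\chi_\ell\sigma$. We test the equation for $\sigma$ with $\chi_\ell^2\sigma$. Since $\nabla V$ is supported in $B_\rho$, Lemma \ref{ext} gives
\begin{equation}\label{L2}
\ddt\|f\|^2+\|\nabla f\|^2\le\int f^2|\nabla V|^2+CR^{-3}.
\end{equation}

\textbf{Step 1. Times with $\|\nabla\mu\|\le R^{-1}$.} Let $f_1=\chi_{\lambda R}f$. On its support $V\le\frac1{10}$, so $\vp>u_*$ and $\beta''(\vp)\ge0$. We test the equation for $\mu$ with $f_1^2V\beta'(\vp)$ and discard the nonnegative terms $f_1^2V\beta''|\nabla\vp|^2$ and $f_1^2V(\beta')^2\sigma$. Since $V\le Cb(1-\vp)$, \eqref{Psi} gives $V|\beta'(\vp)|\Psi'(\vp)\le C_b$. Hence
\[
\int f_1^2|\nabla V|^2\le2\int f_1V|\nabla f_1||\nabla V|+C_b\int f_1^2(1+|\mu|).
\]
By H\"older's and Sobolev's inequalities on $B_{2\lambda R}$, the last term is at most
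\[
C_b\big(R^2+R^{3/2}\|\mu\|_6\big)\|\nabla f_1\|^2=o(1)\|\nabla f_1\|^2.
\]
Young's inequality now yields
\[
\int_{B_{\lambda R}}f^2|\nabla V|^2\le\Big(\frac1{25}+o(1)\Big)\|\nabla f_1\|^2\le\frac14\|\nabla f\|^2+C_aR^{-2}\|f\|^2.
\]
Outside $B_{\lambda R}$, \eqref{rad2} and \eqref{c2} give
\[
\int_{|x|>\lambda R}f^2|\nabla V|^2\le C_bR\sup_{r\ge\lambda R}f^2\le C_bR^{-1}\|f\|\|\nabla f\|\le\frac14\|\nabla f\|^2+C_bR^{-2}\|f\|^2.
\]

\textbf{Step 2. The remaining times.} By \eqref{intH}, the set $E=\{t\in J:\|\nabla\mu\|>R^{-1}\}$ has measure at most $C_aR^3$. Lemma \ref{CH}(1) and \eqref{glob} give $\|\Delta\vp\|^2\le C_b(1+\|\nabla\mu\|+\|f\|^2)$. Therefore
\[
\int f^2|\nabla V|^2\le C_b\|\nabla\vp\|_6^2\|f\|_3^2\le\frac12\|\nabla f\|^2+C_b\big(1+\|\nabla\mu\|^2+\|f\|^4\big)\|f\|^2.
\]

\textbf{Step 3. The $L^2$ bound.} The function $Z=R\|f\|^2$ satisfies $Z(t_n)\le e^b$. By \eqref{L2} and Steps 1 and 2,
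\[
\frac{\mathrm dZ}{\mathrm dt}+\frac R2\|\nabla f\|^2\le C_b\Big[R^{-2}+\|\nabla\mu\|^2+\mathbf 1_ER^{-2}Z^2\Big]Z+CR^{-2}.
\]
As long as $Z\le R^{-1/4}$, the time integral of the bracket is at most $C_b$, by \eqref{intH} and the bound on $|E|$. Gronwall's lemma then gives $Z\le C_b$, which is less than $R^{-1/4}$ for small $R_0$. By continuity,
\[
\sup_J\|f\|^2+\int_J\|\nabla f\|^2\le C_bR^{-1}.
\]
By \eqref{GN}, Lemma \ref{CH}(1) and \eqref{mu6}, it follows that
\begin{equation}\label{drift}
\int_J\|\nabla V\|_{12}^4\le C_b\int_J\big(1+\|\nabla\mu\|^2+\|\nabla f\|^2\big)\le C_bR^{-1}.
\end{equation}

\textbf{Step 4. The $L^\infty$ bound.} Let $X=\sup_{s\le t}R(s)^2\|\sigma(s)\|_\infty$, which is finite. We use the formula
\begin{equation}\label{duh}
\sigma(t)=e^{t\Delta}\sigma_0+\int_0^te^{(t-s)\Delta}\dv(\sigma\nabla V)(s)\,\mathrm ds
\end{equation}
and \eqref{GN} with $p=8$. On the interval where $R(s)=R_k$,
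\[
\|\sigma\nabla V\|_8\le\|\sigma\|_\infty^{11/12}\|f\|^{1/12}\|\nabla V\|_{12}\le C_bX^{11/12}R_k^{-15/8}\|\nabla V\|_{12}.
\]
This interval has length at most $C_bR_k^2$, so the $L^{4/3}$ norm of $(t-s)^{-11/16}$ over it is at most $C_bR_k^{1/8}$. By \eqref{drift}, its contribution to \eqref{duh} is at most
\[
C_bX^{11/12}R_k^{-15/8+1/8-1/4}=C_bX^{11/12}R_k^{-2}.
\]
Summing over $k\le n$ gives $R^2\|\sigma(t)\|_\infty\le1+C_bX^{11/12}$. The same holds at all earlier times. Thus $X\le1+C_bX^{11/12}$, and $X\le C_b$.
\end{proof}

\section{Passage to the Next Scale}\label{sec5}

This section completes the proof of Proposition \ref{ind}. By \eqref{intH}, Lemma \ref{sup} and Proposition \ref{local}, we have $t_n^\sharp<T$. Lemma \ref{coer} and Corollary \ref{life} improve every condition in \eqref{boot} except the lower bound for $m$. Hence $m(t_n^\sharp)=R/2$.

Choose $\tau\in J$ with $m(\tau)=3R/4$. By Corollary \ref{life}, $\tau+2\Lambda R^2<t_n^\sharp$, and there is $t_*\in[\tau+\Lambda R^2,\tau+2\Lambda R^2]$ such that
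\begin{equation}\label{good}
\cH(t_*)\le\frac{C_a}{\Lambda R},\qquad\Big|m(t_*)-\frac{3R}4\Big|\le\frac R{100}.
\end{equation}
In particular, $\|\nabla\mu(t_*)\|\le R^{-1/2}$ and $\|\mu(t_*)\|_6\le CR^{-1/2}$. We prove that $t_{n+1}:=t_*$ is $\frac R2$-admissible. From Step 2 on, all functions are evaluated at $t_*$.

\smallskip
\textbf{Step 1. The low frequencies of $\psi$.} Let $F=\Psing'(\vp)+\beta'(\vp)\sigma$. At a time $s\le t_*$, it vanishes outside $B_{aR(s)/2}$. Testing the equation for $\mu$ with $\zeta\psi$, where $\zeta=\chi_{aR(s)/2}$, gives
\[
\int\zeta\psi\Psi'(\vp)=\int\zeta\psi\big(\mu-\beta'(\vp)\sigma\big)-\int\zeta|\nabla\psi|^2+\frac12\int\psi^2\Delta\zeta.
\]
By \eqref{Psi} and $M(aR(s),s)\le3R(s)$, we obtain
\begin{equation}\label{F1}
\|F(s)\|_1\le C_b\big(R(s)+R(s)^{5/2}\|\mu(s)\|_6\big).
\end{equation}

Let $A$ be the Neumann realization of $-\Delta$. Its nonzero eigenvalues exceed $1$. For $\omega\in\{1,2,4,\dots\}$, let $P_\omega$ be its spectral projection for the interval $[\omega^2,4\omega^2)$. Agmon's inequality and duality give
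\[
\|P_\omega g\|_\infty\le C\omega^{3/2}\|P_\omega g\|,\qquad\|P_\omega g\|\le C\omega^{3/2}\|g\|_1.
\]
From $\partial_t\psi+A^2\psi=-A(\Preg'(\vp)+F)$ we get
\[
\|P_\omega\psi(t_*)\|\le e^{-\omega^4t_*}\|\psi(0)\|+C\int_0^{t_*}e^{-\omega^4(t_*-s)}\big(\omega\|\nabla\vp\|+\omega^{7/2}\|F\|_1\big)\,\mathrm ds.
\]
Since $t_*\ge R_0^2$, the first term is at most $C(\omega^4R_0^2)^{-5/8}R_0^{5/4}=C\omega^{-5/2}$. For the integral we use \eqref{speed}, \eqref{F1}, and the bound $\int_0^{t_*}\|\mu\|_6^2\le C_b$ given by \eqref{glob} and \eqref{mu6}. The integral is then at most
\[
C_b\Big(\omega^{-3}+\omega^{-1/2}(R+\omega^{-2})+\omega^{3/2}(R+\omega^{-2})^{5/2}\Big).
\]
If $\omega\le R^{-3/4}$, then $\omega^2(R+\omega^{-2})^{3/2}\le C$. Therefore
\begin{equation}\label{low}
\|P_\omega\psi(t_*)\|\le C_b\big(R\omega^{-1/2}+\omega^{-5/2}\big)\qquad(\omega\le R^{-3/4}).
\end{equation}

Define the new reference function
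\[
\widetilde z=\sum_{\omega\le R^{-11/20}}P_\omega\psi(t_*).
\]
It is smooth, radial and mean-free, and $\partial_{\bm n}\widetilde z=0$. By \eqref{low},
\[
\|\nabla\Delta\widetilde z\|^2\le C_b\sum_{\omega\le R^{-11/20}}(R^2\omega^5+\omega)\le C_bR^{-3/4}\le(R/2)^{-4/5},
\]
\[
\|\widetilde z\|_\infty\le C_b\sum_{\omega\le R^{-11/20}}\Big(R\omega+\min\big\{\omega^{-1},\omega^{3/2}\|\psi(t_*)\|\big\}\Big)\le C_b\big(R^{9/20}+\|\psi(t_*)\|^{2/5}\big).
\]
By \eqref{intH}, $t_*\le C_bR_0^2$. So \eqref{glob} gives $\|\psi(t_*)-\psi(0)\|_{(H^1)'}=o(1)$, and interpolation gives $\|\psi(t_*)\|=o(1)$. Hence $\|\widetilde z\|_\infty\le\delta/2$.

\smallskip
\textbf{Step 2. The solute outside the core.} By \eqref{good} and \eqref{DU}, $\alpha\le C_ae^{\gamma b}$ and $\int\eta|\nabla U|^2\le C_ae^{\gamma b}R$. For $r\le\rho$ we use \eqref{rad1}. For $\rho\le r\le\ell$ we have $\eta=\rho/r$, and therefore
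\[
|U(r)-U(\rho)|^2\le\frac{\ln(r/\rho)}{4\pi\rho}\int\eta|\nabla U|^2.
\]
It follows that
\[
U(r)^2\le C_ae^{\gamma b}\frac Rr\quad(0<r\le\rho),\qquad U(r)^2\le C_ab\,e^{\gamma b}\quad(\rho\le r\le\ell).
\]
Recall that $\sigma=R^{-2}U^2e^{-V}$. Using \eqref{par}, we deduce that
\begin{gather}
\int_{B_\rho\cap\{V\ge\kappa b\}}\sigma V\le C_ab\,e^{-\kappa b/2}R=o_b(1)R,\qquad
\int_{B_\ell\setminus B_\rho}\eta\sigma\ln_+U^2\le C_ab^2\frac{L^2}\Lambda R=o_b(1)R,\label{out}\\
\int_{B_\ell}\sigma^2\le\frac{C_a}R\big(e^{2\gamma b}+b^2L^3\Lambda^{-2}\big)\le\frac{e^b}R.\label{newL2}
\end{gather}

\smallskip
\textbf{Step 3. A Pohozaev identity.} Let
\[
\Pi=\frac12\vp_r^2+\sigma-\Psi(\vp),\qquad j=\sigma w_r-\mu\vp_r.
\]
Multiplying the equation for $\mu$ by $\vp_r$, and using $\sigma V_r=\sigma w_r-\sigma_r$, we find
\begin{equation}\label{Pi}
\Pi_r=-\frac2r\vp_r^2+j.
\end{equation}
By \eqref{good} and \eqref{c2},
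\begin{equation}\label{j}
\int_{B_\rho}|j|\le(m\cD)^{1/2}+C\rho\|\mu\|_6\|\nabla\vp\|_{L^2(B_\rho)}\le C_a\big(\Lambda^{-1/2}+R\big)\le\frac1{10a}.
\end{equation}
From \eqref{Pi} we get $(r^3\Pi)_r=r^2\big(3\sigma-\frac12\vp_r^2-3\Psi(\vp)\big)+r^3j$. The function $\Pi$ is bounded, because $\vp\in W^{2,6}\subset C^1(\overline\Omega)$. Integrating over $(0,\rho)$, and using \eqref{good} and \eqref{j}, we obtain
\begin{equation}\label{poh}
\frac12\int_{B_\rho}|\nabla\vp|^2+4\pi\rho^3\Big(\frac12\vp_r(\rho)^2+\sigma(\rho)\Big)\le3m+C\rho^3+\frac R{10}\le3R.
\end{equation}
The constant on the right does not depend on $Y$, $a$ or $b$. This is what allows the induction to close.

\smallskip
\textbf{Step 4. The entropy.} For $0<r\le\rho/2$, we test the equation for $\mu$ with $\chi_r^2(\vp-1)$. By \eqref{Psi} and Young's inequality,
\begin{equation}\label{cacc}
\frac12\int_{B_r}|\nabla\vp|^2+\int_{B_r}\sigma|\beta'(\vp)|(1-\vp)\le C\big(r+r^3+r^{5/2}\|\mu\|_6\big)\le Cr.
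\end{equation}
In view of \eqref{poh}, $\int_{B_r}|\nabla\vp|^2\le Cr$ for all $r\le\rho$. Summing over dyadic annuli gives $\int_r^\rho s^{-1}\vp_r(s)^2\,\mathrm ds\le Cr^{-2}$. We integrate \eqref{Pi} from $r$ to $\rho$ and use \eqref{j} and \eqref{poh}:
\[
\sigma(r)\le C+\Pi(\rho)+\frac C{r^2}+\frac1{4\pi r^2}\int_{B_\rho}|j|\le\frac C{r^2}\qquad(0<r\le\rho).
\]
Consequently,
\begin{equation}\label{ent}
\int_{B_\rho}\sigma\ln_+(R^2\sigma)\le C\int_0^\infty\ln_+\frac{CR^2}{r^2}\,\mathrm dr\le CR.
\end{equation}

\smallskip
\textbf{Step 5. The Dirichlet energy and the interaction.} Write $\psi=\psi_1+\psi_2$, where $\psi_1=\cN(\mu-\Preg'(\vp))$ and $\psi_2=-\cN F$. Then
\[
\|\nabla\psi_1\|_\infty\le C\|\nabla\Delta\psi_1\|\le CR^{-1/2}.
\]
For $r\ge\rho$, $\Delta\psi_2$ is constant. By the Neumann condition, $r^2\partial_r\psi_2$ is there a constant multiple of $1-r^3$. Hence $\int_{|x|>\rho}|\nabla\psi_2|^2\le C\rho^3|\partial_r\psi_2(\rho)|^2$, and \eqref{poh} gives
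\[
\|\nabla\psi_2\|^2\le C\Big(\int_{B_\rho}|\nabla\vp|^2+\rho^3\vp_r(\rho)^2+\rho^3R^{-1}\Big)\le CR.
\]
The function $\psi-\widetilde z$ is the projection of $\psi$ onto a set of eigenvalues larger than $R^{-11/10}$. Thus
\begin{equation}\label{dir}
\|\nabla(\psi-\widetilde z)\|\le\|\nabla\psi_2\|+R^{11/10}\|\nabla\Delta\psi_1\|\le CR^{1/2}.
\end{equation}

By \eqref{rad2}, \eqref{dir} and $\|\widetilde z\|_\infty\le\delta/2$, we have $|\psi|\le\delta$ outside $B_{C_1R}$, where $C_1$ depends only on $\Psi,h,\ovp$. We may assume that $a\ge2C_1$. The set $\{V<\kappa b\}$ lies in $B_{C_1R}$. So \eqref{V}, \eqref{cacc} with $r=C_1R$, and \eqref{out} give
\begin{equation}\label{int}
\int_{B_\rho}\sigma V\le CR.
\end{equation}

\smallskip
\textbf{Step 6. Conclusion.} Let $\widetilde\eta$, $\widetilde m$ and $\widetilde\cF$ correspond to the scale $R/2$ and the function $\widetilde z$. The weight $\widetilde\eta\le\eta$ equals $1$ on $B_{\rho/2}$ and is supported in $B_\ell$. By \eqref{c2} and \eqref{good},
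\[
\frac R2\le m-\frac{C_aR}b\le\widetilde m\le m\le R.
\]
By \eqref{out}, \eqref{ent}, \eqref{dir}, \eqref{int} and $|\int\Psing(\vp)|\le C\rho^3$,
\[
\max\big\{\widetilde\cF,\ \|\nabla(\psi-\widetilde z)\|^2\big\}\le C_2R.
\]
The constant $C_2$ depends only on $\Psi,h,\ovp$, provided that $a$, $b$ and $R_0^{-1}$ are chosen large in this order. We now fix $Y=\max\{200,2C_2\}$. Together with Step 1 and \eqref{newL2}, this shows that $t_*$ is $\frac R2$-admissible.

The proof of Proposition \ref{ind} is complete. \qed

\section{Proofs of the Main Results}

\subsection{Proof of Theorem \ref{main}}
Proposition \ref{ind} and \eqref{intH} yield an infinite sequence $t_n<T$ with
\[
\Lambda R_n^2\le t_{n+1}-t_n\le C_ae^bR_n^2.
\]
For $t\in[t_n,t_{n+1})$, \eqref{c2} and Lemma \ref{sup} give
\[
\frac{R_n}{4|B_{aR_n}|}\le\|\sigma(t)\|_\infty\le C_bR_n^{-2}.
\]
The sequence $t_n$ has a finite limit, and $\|\sigma(t_n)\|_\infty\to\infty$. Hence $T=\lim t_n$, and
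\begin{equation}\label{rate}
\frac\Lambda4R_n^2\le T-t\le C_ae^bR_n^2\qquad(t_n\le t<t_{n+1}).
\end{equation}
This proves $T\le C_bR_0^2$ and the two-sided rate in (1). The bound $\sigma\le C_b|x|^{-2}$ follows from Lemma \ref{sup} for $|x|\le LR_n$, and from \eqref{sigext} for $LR_n\le|x|\le\frac12$. For $|x|\ge\frac12$ it follows from the maximum principle for the heat equation.

Let $t\in[t_n,t_{n+1})$, $R=R_n$ and $\rho=aR$. By \eqref{V} and \eqref{c2}, the set $B_{\rho/2}\cap\{\vp>u_*\}$ carries a mass of at least $R/5$. Statement (2) follows from this fact, \eqref{boot} and \eqref{rate}.

Suppose finally that $h'(1)<0$. By convexity, $|\beta'|\ge b|h'(1)|$ on $[u_*,1]$. At the time $t_{n+1}=t_*$ of Section \ref{sec5}, we test the equation for $\mu$ with $\chi_{\rho/2}$:
\[
\int\chi_{\rho/2}\Psi'(\vp)=\int|\beta'(\vp)|\sigma+\int\psi\Delta\chi_{\rho/2}+\int\chi_{\rho/2}\mu\ge\Big(\frac{b|h'(1)|}5-C_a\Big)R.
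\]
After increasing $b_0$, the right-hand side is at least $R$. So $\operatorname{ess\,sup}\Psi'(\vp(t_{n+1}))\ge ca^{-3}R^{-2}$, and (3) follows from \eqref{rate}. \qed

\subsection{Proof of Corollary \ref{cor}}
Choose a radial $g\in C_c^\infty(B_3)$ with $0\le g\le1$, $g=1$ on $B_1$ and $\int_{\mathbb R^3}|\nabla g|^2\le40$. This is possible because the capacity of $B_1$ in $B_3$ is $6\pi$. Choose a radial $k\in C_c^\infty(B_1)$ with $0\le k\le\frac12$ and $\int k=1$. Fix $u^+<1$ with $\beta(u^+)+b\le\frac12$, and put
\[
\vp_0=u^-+(u^+-u^-)\,g(x/R_0),\qquad\sigma_0=\sigma^-+\tfrac54R_0^{-2}k(x/R_0).
\]
The constants $u^-=\ovp+O(R_0^3)$ and $\sigma^-=\overline\sigma+O(R_0)$ are chosen to give the prescribed means. Then \eqref{data} holds with $\Sigma=\overline\sigma+1$ for small $R_0$. Moreover, $\|\vp_0-\ovp\|_{H^1}=O(R_0^{1/2})$ and $\|\sigma_0-\overline\sigma\|_p=O(R_0^{3/p-2})$. The last assertion follows from the remark preceding \eqref{sys}. \qed

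\subsection{Proof of Proposition \ref{small}}
Suppose that $T<\infty$. Testing the equation for $\mu$ with $\vp-\overline{\vp_0}$ and with $1$, and using \eqref{Psi}, gives $|\overline\mu|\le C(1+\|\nabla\mu\|)$. So $\mu\in L^2(0,T;L^6)$ by \eqref{energy}. Next we test with $\sigma^2(\vp-1)$. Since $\beta'(\vp)(\vp-1)\ge0$,
\[
\|\sigma\nabla\vp\|^2\le4\|\sigma\nabla\vp\|\|\nabla\sigma\|+C\int\sigma^2(1+|\mu|).
\]
Hence
\[
\|\sigma\nabla\vp\|^2\le16\|\nabla\sigma\|^2+C(1+\|\mu\|_6)\|\sigma\|^{3/2}\|\sigma\|_{H^1}^{1/2}.
\]
On the other hand, $\ddt\|\sigma\|^2+\|\nabla\sigma\|^2\le\max|\beta'|^2\,\|\sigma\nabla\vp\|^2$, and $16\max|\beta'|^2<1$. Young's inequality and Gronwall's lemma yield $\sigma\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. By Lemma \ref{CH}(1) and \eqref{GN}, $\nabla\vp\in L^4(0,T;L^{12})$. As in Step 4 of Lemma \ref{sup}, formula \eqref{duh} gives $X\le C+CX^{11/12}$ for $X=\sup_{s\le t}\|\sigma(s)\|_\infty$, uniformly in $t<T$. This contradicts Proposition \ref{local}. \qed

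\appendix
\section{Proof of Proposition \ref{local}}

\textbf{Step 1. The fixed-point map.} Let $Q=\Omega\times(0,\tau)$ with $\tau\le1$, $N=\|\sigma_0\|_\infty+1$ and $K_2=\|\sigma_0\|+1$. Let $\mathcal K$ be the closed subset of $L^2(Q)^2$ defined by
\[
|\widetilde\vp|\le1,\qquad|\widetilde\sigma|\le N,\qquad\|\nabla\widetilde\vp\|_{L^\infty(0,\tau;L^2)}\le K_1,\qquad\|\nabla\widetilde\sigma\|_{L^2(Q)}\le K_2.
\]
For $(\widetilde\vp,\widetilde\sigma)\in\mathcal K$, let $\vp$ be the solution from Lemma \ref{CH}(2) with $f=\beta'(\widetilde\vp)\widetilde\sigma-\theta_0\widetilde\vp$. If $NK_1\sqrt\tau\le1$, then $\|\nabla f\|_{L^2(Q)}\le C(K_2+1)$. By Lemma \ref{CH} and \eqref{GN}, we can choose $K_1$, depending on the data only through $K_2$, $\|\nabla\vp_0\|$ and $\overline{\vp_0}$, such that
\[
\|\nabla\vp\|_{L^\infty(0,\tau;L^2)}+\|\nabla\vp\|_{L^4(0,\tau;L^{12})}\le K_1.
\]
Let $\sigma$ be the weak solution of $\partial_t\sigma=\dv(\nabla\sigma+G)$ with $G=\widetilde\sigma\nabla\beta(\vp)$, zero flux and datum $\sigma_0$. By \eqref{GN} with $p=12$ and the energy estimate, $\sigma$ is continuous on $\overline Q$ and
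\[
\|\sigma\|_{L^\infty(Q)}\le\|\sigma_0\|_\infty+CNK_1\tau^{1/8},\qquad\|\nabla\sigma\|_{L^2(Q)}\le\|\sigma_0\|+CNK_1\tau^{1/2}.
\]
So $(\vp,\sigma)\in\mathcal K$ for small $\tau$.

\textbf{Step 2. Contraction.} Take two elements of $\mathcal K$ at distance $d$ in $L^2(Q)^2$, and denote differences by square brackets. Then $\|[f]\|_{L^2(Q)}\le Cd$. Set
\[
Z=\sup_t\|\nabla\cN[\vp]\|+\|\nabla[\vp]\|_{L^2(Q)}.
\]
Interpolation gives $\|[\vp]\|_{L^2(Q)}\le\tau^{1/4}Z$. Testing with $\cN[\vp]$ and using the monotonicity of $\Psi_0'$ gives $Z^2\le Cd\|[\vp]\|_{L^2(Q)}$. Thus $Z\le C\tau^{1/4}d$.

Let $\xi$ solve $-\partial_t\xi-\Delta\xi=[\sigma]$ with the Neumann condition and $\xi(\tau)=0$. Then $\nabla\xi$ is bounded by $C\|[\sigma]\|_{L^2(Q)}$ in $L^\infty(0,\tau;L^2)\cap L^2(0,\tau;L^6)$, hence in $L^8(0,\tau;L^{12/5})$. Since $|[G]|\le C(|[\widetilde\sigma]|+|[\vp]|)|\nabla\vp_1|+C|\nabla[\vp]|$, H\"older's inequality gives
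\[
\|[\sigma]\|_{L^2(Q)}^2=-\int_Q[G]\cdot\nabla\xi\le C\big(\tau^{1/8}d+Z\big)\|[\sigma]\|_{L^2(Q)}.
\]
The map is therefore a contraction for small $\tau$. The same estimates apply to any two solutions on short intervals. They give uniqueness, and hence the preservation of radial symmetry.

\textbf{Step 3. Sign, identities and continuation.} At the fixed point, testing with the negative part $\sigma_-$ gives $\ddt\|\sigma_-\|^2\le C(1+\|\nabla\vp\|_{12}^{8/3})\|\sigma_-\|^2$. So $\sigma\ge0$. Identity \eqref{id1} follows from Lemma \ref{CH}(2).

For \eqref{id2}, we replace $\sigma\ln\sigma$ by $(\sigma+\epsilon)\ln(\sigma+\epsilon)$. The functions $\ln(\sigma+\epsilon)$, $\beta(\vp)$ and $\beta'(\vp)\sigma$ are bounded and belong to $L^2(0,\tau;H^1)$, so the chain rule is justified by mollification in time. For $\eta=1$, the limit $\epsilon\to0$ follows by monotone convergence in the term $|\nabla\sigma|^2/(\sigma+\epsilon)$. This also gives $\sqrt\sigma\in L^2(0,\tau;H^1)$. For general $\eta$, the limit then follows by dominated convergence.

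Adding \eqref{id1} and \eqref{id2} with $\eta=1$ gives \eqref{energy}, which bounds $\|\nabla\vp\|$. The time $\tau$ depends on the data only through $\|\sigma_0\|_\infty$, $\|\nabla\vp_0\|$ and $\overline{\vp_0}$. The solution can therefore be continued as long as $\sigma$ is bounded. \qed

\begin{thebibliography}{99}

\bibitem{Abels} H. Abels, On a diffuse interface model for two-phase flows of viscous, incompressible fluids with matched densities, \emph{Arch. Ration. Mech. Anal.} \textbf{194} (2009), 463--506.

\bibitem{AGG} H. Abels, H. Garcke and G. Gr\"un, Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities, \emph{Math. Models Methods Appl. Sci.} \textbf{22} (2012), 1150013.

\bibitem{AW} H. Abels and M. Wilke, Convergence to equilibrium for the Cahn--Hilliard equation with a logarithmic free energy, \emph{Nonlinear Anal.} \textbf{67} (2007), 3176--3193.

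\bibitem{BCKSV} M. P. Brenner, P. Constantin, L. P. Kadanoff, A. Schenkel and S. C. Venkataramani, Diffusion, attraction and collapse, \emph{Nonlinearity} \textbf{12} (1999), 1071--1098.

\bibitem{Brezis} H. Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{GHW1} A. Giorgini, J.-N. He and H. Wu, Global weak solutions to a Navier--Stokes--Cahn--Hilliard system with chemotaxis and mass transport: cross diffusion versus logistic degradation, preprint, 2024.

\bibitem{GHW} A. Giorgini, J.-N. He and H. Wu, On a thermodynamically consistent diffuse-interface model for incompressible two-phase flows with chemotaxis and mass transport, arXiv:2512.22585.

\bibitem{GS} I. Glogi\'c and B. Sch\"orkhuber, Stable singularity formation for the Keller--Segel system in three dimensions, \emph{Arch. Ration. Mech. Anal.} \textbf{248} (2024), Paper No. 4.

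\bibitem{JL} W. J\"ager and S. Luckhaus, On explosions of solutions to a system of partial differential equations modelling chemotaxis, \emph{Trans. Amer. Math. Soc.} \textbf{329} (1992), 819--824.

\bibitem{LRS} R. Lasarzik, E. Rocca and G. Schimperna, Weak solutions and weak-strong uniqueness for a Cahn--Hilliard type model with chemotaxis, arXiv:2604.18211.

\bibitem{LZ} Z. Li and T. Zhou, Finite-time blowup for Keller--Segel--Navier--Stokes system in three dimensions, arXiv:2404.17228.

\bibitem{RSS} E. Rocca, G. Schimperna and A. Signori, On a Cahn--Hilliard--Keller--Segel model with generalized logistic source describing tumor growth, \emph{J. Differential Equations} \textbf{343} (2023), 530--578.

\bibitem{Sch} G. Schimperna, On a modified Cahn--Hilliard--Brinkman model with chemotaxis and nonlinear sensitivity, preprint, 2024.

\bibitem{WC} A. J. Webster and M. E. Cates, Stabilization of emulsions by trapped species, \emph{Langmuir} \textbf{14} (1998), 2068--2079.

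\bibitem{W10} M. Winkler, Aggregation vs. global diffusive behavior in the higher-dimensional Keller--Segel model, \emph{J. Differential Equations} \textbf{248} (2010), 2889--2905.

\bibitem{W13} M. Winkler, Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller--Segel system, \emph{J. Math. Pures Appl.} \textbf{100} (2013), 748--767.

\end{thebibliography}

\end{document}
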